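\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ob}{\mathrm{Ob}}

\begin{document}

\title[Geodesible vector fields in even dimensions]{Homotopy classes of geodesible vector fields in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a closed oriented manifold of even dimension at least six which has an open book decomposition, every nowhere vanishing vector field is homotopic to a volume-preserving one whose orbits are geodesics of some metric. This applies to all simply connected manifolds of dimension $4k+2\ge 6$. In dimension four the same holds for mapping tori, for open books with torus binding and for boundaries of $2$-handlebodies. The main tool is an even-dimensional substitute for the Lutz twist, whose effect we detect with Reidemeister torsion.
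\end{abstract}

\maketitle

\section{Introduction}

A nowhere vanishing vector field is called geodesible if its orbits are geodesics for some Riemannian metric. The question of which manifolds carry such a field was raised by H.~Gluck \cite{gluck-letter, gluck}. Reeb fields are geodesible, so it is natural to look for examples with the method that W.~Thurston and H.~Winkelnkemper \cite{tw} used for contact forms, namely open book decompositions.

In odd dimensions this has led to a complete answer. Following a suggestion of Gluck, B.~Hajduk and R.~Walczak \cite{hw} showed that every closed oriented odd-dimensional manifold has a geodesible field. R.~Cardona \cite{cardona} then proved that there is one in every homotopy class of nowhere vanishing vector fields, and that it can be chosen volume-preserving. Such a field is a steady solution of the Euler equations with constant pressure. His proof passes repeatedly from an open book to its binding, using a theorem of J.~Etnyre \cite{etnyre} to follow the homotopy class. It ends in dimension $3$, where the Lutz twist \cite{lutz} provides all classes.

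Cardona observed that the passage from the binding to the ambient manifold is still possible in even dimensions, so that $4$-dimensional open books with torus binding carry geodesible fields. The induction, however, breaks down twice. It has to go through dimension $4$, where the existence theorems for open books do not apply. And it ends on the $2$-torus, where all geodesible fields are homotopic.

In this note we remove both difficulties and obtain the even-dimensional counterpart of Cardona's theorem for open books. Theorem~\ref{t:main} states that on a closed oriented open book of even dimension $n\ge6$, every nowhere vanishing vector field is homotopic to a volume-preserving geodesible one. By Corollary~\ref{c:main}, this settles Gluck's question, with prescribed homotopy class, for all simply connected manifolds of dimension $4k+2\ge6$, and for all oriented $6$-manifolds with free or cyclic fundamental group. The theorem also covers three families of $4$-manifolds.

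For the first difficulty, we stabilize a $6$-dimensional open book until its binding bounds a $2$-handlebody, and we show that such a boundary is an open book with torus binding. For the second, we construct open books on $S^1\times S^3$ with torus binding whose monodromies are automorphisms of a free group of rank three. The torsions of the associated vector fields are all the monomials. From these examples we extract modifications, supported near a closed orbit, which change the homotopy class at will, see Theorem~\ref{t:twists}.

We do not answer Gluck's question for all even-dimensional manifolds. Our construction says nothing about those which have no open book decomposition, for instance those with non-zero signature.

\section{Geodesible structures}

All manifolds are smooth and oriented. Homotopies of vector fields are through nowhere vanishing ones, unless we say otherwise.

\begin{defn}
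A {\em geodesible structure} is a triple $(X,\alpha,\mu)$ consisting of a vector field, a $1$-form and a volume form such that
$$
\alpha(X)=1,\qquad \iota_Xd\alpha=0,\qquad L_X\mu=0 .
$$
\end{defn}

These are the stable Eulerisable structures of \cite{cardona}. Choose a metric with volume form $\mu$ for which $X$ is a unit vector orthogonal to $\ker\alpha$. Then $\nabla_XX$ is dual to $\iota_Xd\alpha$, so $\nabla_XX=0$ and $\operatorname{div}X=0$. Thus the orbits of $X$ are geodesics, and $X$ solves the stationary Euler equations with constant pressure. A geodesible structure can be rescaled to $(X/c,c\alpha,\mu)$ for any constant $c>0$.

\begin{example}\label{ex:torus}
The torus $T^2$ carries $(\partial_x,dx,dx\wedge dy)$. For any geodesible structure on $T^2$ the form $\alpha$ is closed. Hence $X$ is transverse to a fibration over the circle, and it is homotopic to $\partial_x$.
\end{example}

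Let $T=S^1\times D^{n-1}$, with coordinate $s$ on $S^1=\R/2\pi\Z$.

\begin{defn}
A {\em trivial tube} of a geodesible structure on an $n$-manifold is an embedded copy of $T$ on which $(X,\alpha)=(\partial_s/c,c\,ds)$ for some constant $c>0$. A {\em twist} is a geodesible structure on $T$ with $(X,\alpha)=(\partial_s,ds)$ near $\partial T$.
\end{defn}

After rescaling, a twist can be {\em inserted} into any trivial tube. The vector fields and the $1$-forms agree near $\partial T$. There the two volume forms are both invariant under $\partial_s$, so we can interpolate between them with a cut-off function independent of $s$.

We recall how two nowhere vanishing vector fields $X,Y$ on a closed connected manifold $M$ of dimension $n\ge4$ are compared. The first obstruction to a homotopy between them is the {\em difference class}
$$
d(X,Y)\in H^{n-1}(M;\pi_{n-1}(S^{n-1}))=H_1(M;\Z).
$$
If it vanishes, then $Y$ is homotopic either to $X$ or to the field obtained by changing $X$ on a ball by the generator of $\pi_n(S^{n-1})=\Z/2$. The position of the ball is irrelevant.

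\section{Open book decompositions in even dimensions}

\subsection{Pages and bindings}

Let $P$ be a compact connected manifold with boundary $B$, and $h$ an orientation-preserving diffeomorphism of $P$ which is the identity near $B$. The {\em open book} with page $P$, binding $B$ and monodromy $h$ is
$$
\Ob(P,h)=(B\times D^2)\cup N,\qquad N=P\times\R\,/\,(x,\theta)\sim(h(x),\theta+2\pi).
$$
We allow $B=\emptyset$. We write $(r,\theta)$ for polar coordinates on $D^2$, and we extend $r$ to a coordinate $r\in[1,1+\delta]$ on a collar of $\partial P$ where $h$ is the identity. Since $\chi(N)=\chi(\partial N)=0$,
\begin{equation}\label{e:chi}
\chi(\Ob(P,h))=\chi(B).
\end{equation}

In even dimensions, F.~Quinn \cite{quinn} defined an obstruction to the existence of an open book decomposition. It vanishes for open books and is invariant under bordism over the classifying space of the fundamental group. We use his results in the following form.

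\begin{thm}[Quinn]\label{t:quinn}
Let $M$ be a closed connected manifold of dimension $2m\ge6$ with fundamental group $\pi$. Assume that $M\to K(\pi,1)$ is bordant to a map defined on a possibly empty union of open books. Then $M$ is an open book whose page has a handle decomposition with handles of index at most $m$.
\end{thm}

\subsection{Torus bindings in dimension four}\label{s:four}

By a {\em $2$-handlebody} we mean a compact connected $5$-manifold built from handles of index at most $2$. Homotopic links of circles in a $4$-manifold are isotopic. Therefore, as in \cite{ac}, a $2$-handlebody with one $0$-handle is determined by the associated group presentation, together with a choice of one of the two framings for each $2$-handle.

\begin{prop}\label{p:four}
If $H$ is a $2$-handlebody with $\chi(H)=0$, then $\partial H$ is an open book with binding $T^2$.
\end{prop}

\begin{proof}
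Let $Q=S^1\times D^2$, and let $V$ be obtained from $Q\times[0,1]$ by attaching $1$-handles $x_1,\dots,x_k$ along $Q\times\{1\}$. The group $\pi_1(V)$ is free on $\gamma,x_1,\dots,x_k$, where $\gamma$ generates $\pi_1(Q)$. Let $\varphi$ be a diffeomorphism of $V$ which is the identity near $Q\times\{0\}$. Glue $Q\times D^2$ to the mapping torus of $\varphi$ along $Q\times\{0\}\times S^1$, and call the result $H(\varphi)$. Then
$$
\partial H(\varphi)=\Ob(P,\varphi|_P),\qquad P=\overline{\partial V\setminus (Q\times\{0\})}\cong Q\,\#\,k(S^1\times S^2),
$$
and the binding is the torus $\partial Q$.

The union of $Q\times D^2$ and $V\times[\pi,2\pi]$ is diffeomorphic to the $1$-handlebody $V\times[0,1]$. Over $[0,\pi]$, each handle $x_i$ contributes a $2$-handle $x_i\times[0,\pi]$. Its attaching circle consists of the core of $x_i$, extended down to $Q\times\{0\}$, at level $\pi$ and of the image of this arc under $\varphi$ at level $2\pi$. So $H(\varphi)$ is a $2$-handlebody with presentation
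$$
\langle\,\gamma,x_1,\dots,x_k\mid x_i^{-1}\varphi_*(x_i),\ 1\le i\le k\,\rangle .
$$

Two kinds of diffeomorphisms are at our disposal. Sliding a foot of $x_i$ along a loop replaces $x_i$ by $wx_i$ or $x_iw$, where $w$ is any word in the other generators. Rotating the co-cores of $x_i$ through a full turn, as one moves along the handle, gives a diffeomorphism $\delta_i$ which acts trivially on $\pi_1(V)$. Replacing $\varphi$ by $\varphi\circ\delta_i$ switches the framing of the $i$-th $2$-handle and of no other.

Since $\chi(H)=0$, the handlebody $H$ has a presentation
$$
\langle\,\gamma,a_1,\dots,a_l\mid w_1,\dots,w_l\,\rangle .
$$
Take $k=2l$, call the handles $a_1,\dots,a_l,b_1,\dots,b_l$, and fix any $j\in\Z$. Let $\sigma$ be the automorphism $a_i\mapsto a_ib_i$, and let $\sigma'$ be the automorphism $b_i\mapsto\gamma^jb_i\gamma^{-j}w_i$. Both fix the remaining generators and are realized by slides. We choose $\varphi$ with $\varphi_*=\sigma\circ\sigma'$, that is,
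\begin{equation}\label{e:phi}
\varphi_*(a_i)=a_ib_i,\qquad \varphi_*(b_i)=\gamma^jb_i\gamma^{-j}\sigma(w_i).
\end{equation}
The relator associated with $a_i$ is $b_i$. After an isotopy, the corresponding $2$-handle cancels the $1$-handle $b_i$. Once these $l$ pairs are cancelled, the relator associated with $b_i$ has become $w_i$. Finally we use the rotations of the handles $b_i$ to give the remaining $2$-handles the framings they have in $H$. Then $H(\varphi)\cong H$.
\end{proof}

The integer $j$ plays no role here. It will determine the homotopy class of a vector field in Section~\ref{s:torsion}.

\subsection{Stabilization in dimension six}

The sphere $S^6$ is an open book with page
$$
P_0=(S^2\times D^3)\,\natural\,(S^3\times D^2),
$$
compare \cite[Section 4.4]{quinn} and \cite{hsueh}. Indeed, embed $P_0$ so that its two core spheres are the factors of the join $S^6=S^2*S^3$. The complement of $P_0\times[0,1]$ is simply connected by general position. The two spheres link once, so by Alexander duality the inclusions of $P_0\times\{0\}$ and $P_0\times\{1\}$ into this complement are homology equivalences. The relative h-cobordism theorem shows that the complement is a product.

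\begin{prop}\label{p:six}
A $6$-dimensional open book $M$ with $\chi(M)=0$ has an open book decomposition whose binding is the boundary of a $2$-handlebody with Euler characteristic zero.
\end{prop}

\begin{proof}
By Theorem~\ref{t:quinn}, we may assume that the page $P$ is obtained from a $2$-handlebody $H$ by attaching $3$-handles. We write these as $\Delta_i\times D^3$, $1\le i\le k$, where the $2$-discs $\Delta_i$ are the co-cores. Then $\partial H$ is obtained from $\partial P$ by replacing each $\partial\Delta_i\times D^3$ with $\Delta_i\times S^2$.

Write $S^2=D^2_+\cup D^2_-$, and assume that the boundary connected sum defining $P_0$ takes place away from $D^2_+\times D^3$. Plumb $P$ with $P_0$ by identifying $\Delta_1\times D^3$ with $D^2_+\times D^3$. B.~Ozbagci and P.~Popescu-Pampu \cite{opp} proved that, in any dimension, a plumbing of pages of two open books is a page of an open book on the connected sum. So the result is a page for $M\#S^6\cong M$. Its boundary is obtained from $\partial P$ by replacing $\partial\Delta_1\times D^3$ with $D^2_-\times S^2$ and taking the connected sum with $S^3\times S^1$.

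After doing this for all $\Delta_i$ we reach the binding
$$
\partial H\,\#\,k(S^1\times S^3)=\partial H',\qquad H'=H\,\natural\,k(S^1\times D^4).
$$
By \eqref{e:chi}, $2\chi(H')=\chi(\partial H')=\chi(M)=0$.
\end{proof}

\section{Open book decompositions and geodesible structures}

The next construction is that of \cite{hw,cardona}, with trivial tubes added.

\begin{prop}\label{p:book}
Let $M=\Ob(P,h)$ have dimension $n\ge4$, and let $(X_B,\alpha_B,\mu_B)$ be a geodesible structure on the binding. After an isotopy of $h$ relative to the boundary, $M$ has a geodesible structure with
\begin{equation}\label{e:X}
X=a(r)X_B+\partial_\theta\ \text{ on }B\times D^2,\qquad X=\partial_\theta\ \text{ on }N,
\end{equation}
where $a=1$ near $r=0$. One can arrange that there are disjoint trivial tubes $T_0,\dots,T_q$ such that the cores of $T_1,\dots,T_q$ generate $H_1(M;\Z)$. If $B\neq\emptyset$, the homology classes of the cores can be prescribed.
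\end{prop}

\begin{proof}
Choose functions $\rho(r)$ and $a(r)$ such that
\begin{itemize}
\item $\rho=0$ for $r\le1/4$ and $\rho=1$ for $r\ge1/2$,
\item $a=1$ for $r\le1/2$ and $a=0$ for $r\ge3/4$.
\end{itemize}
Define $X$ by \eqref{e:X}. Put $\alpha=(1-\rho)\alpha_B+\rho\,d\theta$ on $B\times D^2$ and $\alpha=d\theta$ on $N$. On $B\times D^2$ we have
$$
\alpha(X)=(1-\rho)a+\rho=1,\qquad \iota_Xd\alpha=-\rho'(1-a)\,dr=0,
$$
and $X$ preserves $\mu_B\wedge r\,dr\wedge d\theta$. On $N$ the two identities are clear.

We isotope $h$ to be the identity on a ball in the interior of $P$, chosen close to $B$ if $B\ne\emptyset$. This ball sweeps out a trivial tube. Its core and the image of $H_1(P)$ generate $H_1(M)$, and its core is null-homologous if $B\neq\emptyset$. Take disjoint smaller balls $D_0,\dots,D_q$ inside it. Push $D_i$ once around a loop in $P$ which avoids the other balls, so that it comes back by the identity, and compose $h$ with the end of this isotopy. This adds the class of the loop, up to sign, to the class of the tube $T_i$ swept out by $D_i$. The other tubes are not affected. In this way we obtain the required classes.

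Let $\nu$ be a volume form on $P$ which equals $\mu_B\wedge r\,dr$ near $B$. The forms $\nu$ and $h^*\nu$ have the same integral and agree near $B\cup D_0\cup\dots\cup D_q$, whose complement is connected. By Moser's theorem, a further isotopy supported away from this set makes $h$ preserve $\nu$. Then $\nu\wedge d\theta$ extends the invariant volume form over $N$.
\end{proof}

\begin{prop}\label{p:binding}
Let $M$ be an open book of even dimension $n\ge6$ with $\chi(M)=0$. Then $M$ has an open book decomposition whose binding carries a geodesible structure.
\end{prop}

\begin{proof}
For $n=6$, take the binding given by Proposition~\ref{p:six}. By Proposition~\ref{p:four} it is itself an open book with binding $T^2$. It carries a geodesible structure by Example~\ref{ex:torus} and Proposition~\ref{p:book}.

For $n=2m\ge8$, take the page $P$ given by Theorem~\ref{t:quinn}. Since $\dim P=2m-1$, it is obtained from a collar of its boundary $B$ by attaching handles of index at least $m-1\ge3$. Hence $B$ is connected and $\pi_1(B)\to\pi_1(P)$ is an isomorphism. So $B\to K(\pi_1(B),1)$ is null-bordant, and $B$ is an open book by Theorem~\ref{t:quinn}. Moreover $\chi(B)=0$ by \eqref{e:chi}. By induction and Proposition~\ref{p:book}, $B$ carries a geodesible structure.
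\end{proof}

\section{Open book decompositions and homotopy classes}

\subsection{The torsion of the vector field of an open book}\label{s:torsion}

Let $M$ be closed and connected, let $\F=\Q(t)$, and let $\psi:H_1(M;\Z)\to\{t^k\mid k\in\Z\}$ be a surjective homomorphism. Homology with coefficients in $\F$ is always twisted by $\psi$. When $H_*(M;\F)=0$, V.~Turaev \cite{turaev} associates with a nowhere vanishing vector field $X$ a torsion $\tau(M,X)\in\F^*/\pm1$. It is natural under diffeomorphisms, and
\begin{equation}\label{e:equiv}
\tau(M,Y)=\psi(d(X,Y))^{\pm1}\,\tau(M,X),
\end{equation}
where the sign depends only on conventions.

We will compute $\tau(M,X)$ from a Morse function $G$, as in \cite[Appendix B]{hutchings}. Take a generic path of vector fields from $X$ to $\nabla G$, now allowing zeros. The zeros trace out a $1$-chain in $M$ whose boundary is the signed sum of the critical points. Lift the critical points to the infinite cyclic cover so that their signed sum bounds a lift of a homologous chain. Then $\tau(M,X)$ is the torsion of the Morse complex over $\F$ in this basis.

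The next lemma is a version for open books of the classical formula for the torsion of a mapping torus \cite{milnor}.

\begin{lemma}\label{l:torsion}
Let $M=\Ob(P,h)$ with $B$ connected and non-empty, and let $X$ be given by \eqref{e:X}. Lift $h$ to the cover of $P$ so that it is the identity over $B$. Assume that $\psi$ is onto on $H_1(B;\Z)$, that $H_*(B;\F)=0$, and that $1-h_*$ is invertible on $H_*(P;\F)$. Then
$$
\tau(M,X)=\tau(B,X_B)\prod_i\det\big(1-h_*\mid H_i(P;\F)\big)^{(-1)^{i+1}} .
$$
\end{lemma}

\begin{proof}
Let $g$ be a Morse function on $B$. On $B\times D^2$ put $G=r^2+\varepsilon\beta(r)g$, where $\beta=1$ near $0$ and $\beta=0$ near $1$. For small $\varepsilon>0$ we have $\partial_rG>0$ whenever $r>0$.

Choose a function $f$ on $N$ which equals $r^2$ on the collar and is larger than $1$ in the interior. We require that, for $\theta$ in a neighborhood of $[0,\pi]$, it is a Morse function on $P$ independent of $\theta$. On $N$ put
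$$
G=f+\Lambda\kappa\cdot(2+\cos\theta).
$$
Here $\kappa$ is a non-decreasing function of $r$ on the collar, which vanishes near $r=1$ and is extended by $1$ outside the collar. Then $\partial_rG>0$ on the collar. We take the constant $\Lambda$ so large that, outside the collar, $\partial_\theta G$ has the sign of $-\sin\theta$. We use a metric which is a product on $B\times D^2$, on the collar and over a neighborhood of $[0,\pi]$. The critical points of $G$ are those of $g$ on $B\times\{0\}$, and the points $(p,0)$ and $(p,\pi)$ for $p$ a critical point of $f|_P$.

Consider the zeros of $(1-u)X+u\nabla G$ for $0<u\le1$.
\begin{itemize}
\item There are none with $0<r\le1+\delta$, because there $dr(X)=0$ and $dr(\nabla G)>0$.
\item On $B\times\{0\}$ we see a path from $X_B$ to $\varepsilon\nabla g$, which we may perturb to be generic. In the normal direction the linearization has determinant $4u^2+(1-u)^2>0$.
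\item Elsewhere, a zero requires $\partial_\theta G=\langle X,\nabla G\rangle\le0$. This forces $\theta\in[0,\pi]$, and then $df=0$.
\end{itemize}
So the chain of $(X,G)$ is the chain of $(X_B,g)$ together with the arcs $\{p\}\times[0,\pi]$. Accordingly, we lift the critical points of $g$ as prescribed by $X_B$, and we lift $(p,0)$ and $(p,\pi)$ to the two ends of a lift of the arc between them.

As $B\times D^2$ is a sublevel set, the Morse complex of $g$ is a subcomplex of that of $G$. Its torsion is $\tau(B,X_B)$. The quotient complex is the mapping cone of a chain map between two copies of the Morse complex of $f|_P$, which computes $H_*(P,B;\F)=H_*(P;\F)$. The trajectories over $[0,\pi]$ contribute the identity to this map. Those over $[\pi,2\pi]$ contribute, with the opposite sign, a continuation map inducing $h_*$. The torsion of the cone is the alternating product of the determinants of $1-h_*$ on homology. The lemma follows from the multiplicativity of torsion.
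\end{proof}

On $S^1\times S^{n-1}$ we let $\psi$ send the class of the first factor to $t$.

\begin{prop}\label{p:monomials}
Let $n\ge4$ be even. There is $\tau_0\in\F^*$ such that, for every $j\in\Z$, the manifold $S^1\times S^{n-1}$ has a geodesible structure with torsion $t^j\tau_0$ and with a trivial tube homotopic to the first factor.
\end{prop}

\begin{proof}
Let $n=4$. Apply the proof of Proposition~\ref{p:four} to $H=S^1\times D^4$ with the presentation $\langle\gamma,a\mid a\rangle$. We get an open book on $S^1\times S^3$ with binding $T^2$. The group $\pi_1(P)$ is free on $\gamma,a,b$, we have $\psi(\gamma)=t$ and $\psi(a)=\psi(b)=1$, and by \eqref{e:phi} the monodromy acts by
$$
\gamma\mapsto\gamma,\qquad a\mapsto ab,\qquad b\mapsto\gamma^jb\gamma^{-j}ab .
$$
The loop $\gamma$ lies on the binding, so $H_*(T^2;\F)=0$. The groups $H_0(P;\F)$ and $H_3(P;\F)$ vanish as well. The loops $a,b$ form a basis of $H_1(P;\F)$, in which $h_*$ has the matrix
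$$
A=\begin{pmatrix}1&1\\1&1+t^j\end{pmatrix},\qquad \det A=t^j,\qquad\det(1-A)=-1 .
$$
The intersection pairing between $H_1(P;\F)$ and $H_2(P;\F)=H_2(P,\partial P;\F)$ is non-degenerate and $h_*$-invariant. It is sesquilinear for the involution $\bar t=t^{-1}$. Therefore
$$
\det\big(1-h_*\mid H_2(P;\F)\big)=\overline{\det(1-A^{-1})}=\overline{\det(A-1)/\det A}=-t^{j}.
$$
Put the structure of Example~\ref{ex:torus} on the binding, the same for all $j$, and let $\tau_0$ be its torsion. Proposition~\ref{p:book} gives a geodesible structure with the required tube. By Lemma~\ref{l:torsion} its torsion is $t^j\tau_0$.

For $n\ge6$ we write $S^1\times S^{n-1}=\Ob(S^1\times D^{n-2},\mathrm{id})$. We put a structure with torsion $t^j\tau_0$ on the binding $S^1\times S^{n-3}$ and apply Proposition~\ref{p:book}. The page has no homology with coefficients in $\F$, so by Lemma~\ref{l:torsion} the torsion is unchanged.
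\end{proof}

\subsection{Construction of twists}

In the product trivialization of the tangent bundle of $T$, the vector field of a twist defines a map $(T,\partial T)\to(S^{n-1},\partial_s)$. The homotopy classes of such maps correspond, by taking the preimage of $-\partial_s$, to framed cobordism classes of framed links in the interior of $T$ \cite{pontryagin}. For $n\ge4$ they form an abelian group $\Gamma$ under disjoint union. Since $T/\partial T\simeq S^{n-1}\vee S^n$, there is an exact sequence
$$
0\longrightarrow\Z/2\longrightarrow\Gamma\xrightarrow{\ \deg\ }H_1(T;\Z)=\Z\longrightarrow0 .
$$
The non-trivial element $\eta$ of degree zero is supported in a ball, where it is the generator of $\pi_n(S^{n-1})$. Inserting a twist of degree $k$ into a trivial tube produces a field whose difference class with the original one is $\pm k$ times the core.

\begin{thm}\label{t:twists}
For even $n\ge4$, every element of $\Gamma$ is the class of a twist.
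\end{thm}

\begin{proof}
Let $S\subset\Gamma$ be the set of classes of twists. It is closed under addition, since we can insert two twists into disjoint parallel tubes in $(T,\partial_s,ds)$. It suffices to show that $S$ contains elements of all degrees and that $\eta\in S$.

{\em All degrees occur.} Take a structure $(X_j,\alpha_j,\mu_j)$ from Proposition~\ref{p:monomials}. The core of its tube is isotopic to $S^1\times\{\mathrm{pt}\}$. By the uniqueness of tubular neighborhoods, an isotopy followed by a diffeomorphism $(s,x)\mapsto(s,R(s)x)$, with $R(s)\in O(n-1)\subset O(n)$, carries the tube to a standard one. This does not change the torsion. After rescaling we then have $(X_j,\alpha_j)=(\partial_s,ds)$ on $S^1\times D$ for a round disc $D\subset S^{n-1}$. Removing a smaller open tube leaves a twist of degree $\pm d(\partial_s,X_j)$. By \eqref{e:equiv}, the class $d(\partial_s,X_j)$ takes every value in $\Z$ as $j$ varies.

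{\em A twist with constant framing.} The class of a twist of degree one is represented by the core of $T$, with a framing given by a loop in $GL_{n-1}(\R)$. Pull the twist back under $(s,x)\mapsto(2s,x)$ and rescale. The result is a twist, whose class is the core framed by the same loop run through twice. As $n-1\ge3$, this doubled loop is contractible. So $S$ contains an element $e$ of degree one, represented by the core with a constant framing $A_0$.

{\em Cabling.} Let $R_\phi$ be the rotation through the angle $\phi$ in a coordinate $2$-plane of $\R^{n-1}$, with generator $\partial_\phi$. Let $\zeta(|x|)$ equal $1$ for $|x|\le1/2$ and $0$ near $|x|=1$. Then
$$
X'=\partial_s+\tfrac12\zeta\,\partial_\phi,
$$
together with $ds$ and the standard volume form, is a twist of class zero. For a small $p\neq0$ in the $2$-plane and $\varepsilon\ll|p|$, the embedding
$$
(\phi,y)\longmapsto\big(2\phi,R_\phi(p+\varepsilon y)\big)
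$$
is a trivial tube of this twist, with $c=2$. Insert a twist of class $e$ into it, and call the class of the result $e'\in S$.

We compute $e'$ in the frame $(X',\partial_{x_1},\dots,\partial_{x_{n-1}})$, which is homotopic to the product frame relative to $\partial T$. It is represented by the connected curve $\phi\mapsto(2\phi,R_\phi p)$ with the framing $R_\phi A_0R_\phi^{-1}$. The pointwise product of loops in a topological group induces the addition in $\pi_1$, which here is $\Z/2$. Hence this framing is homotopic to a constant one.

Both $e'$ and $2e$ have degree two. To distinguish them, embed $T$ in $\R^n$ as the standard neighborhood of a round circle. By Pontryagin's formula \cite{pontryagin}, a framed circle in $\R^n$ represents $1+b\in\pi_n(S^{n-1})=\Z/2$, where $b\in\pi_1(SO(n))$ is the class of the loop formed by the tangent vector and the framing. For the core with constant framing this frame makes one full turn, so $e$ and $2e$ represent $0$. For the cable it makes two, so $e'$ represents $1$. Thus $e'=2e+\eta$.

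Finally, $S$ contains an element $v$ of degree $-1$. It is $-e$ or $-e+\eta$, and in both cases $e'+2v=\eta$.
\end{proof}

\subsection{Realizing all homotopy classes}

\begin{thm}\label{t:main}
Let $M$ be a closed connected oriented manifold of even dimension $n$. Assume that
\begin{itemize}
\item[(i)] $n\ge6$ and $M$ has an open book decomposition, or
\item[(ii)] $n=4$ and $M$ fibers over the circle, or is an open book whose binding is a union of tori, or is the boundary of a $2$-handlebody.
\end{itemize}
Then every nowhere vanishing vector field on $M$ is homotopic to the vector field of a geodesible structure.
\end{thm}

\begin{proof}
Let $Y$ be a nowhere vanishing vector field, so that $\chi(M)=0$. Then $M$ is an open book whose binding is empty or carries a geodesible structure. In case (i) this is Proposition~\ref{p:binding}. In case (ii) it follows from Example~\ref{ex:torus} and Proposition~\ref{p:four}, since $M=\partial H$ implies $2\chi(H)=\chi(M)=0$.

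Let $X$ and $T_0,\dots,T_q$ be given by Proposition~\ref{p:book}. The class $d(X,Y)$ is an integral combination of the cores of $T_1,\dots,T_q$. By Theorem~\ref{t:twists}, we can insert twists of suitable degrees into these tubes and obtain a geodesible structure whose vector field $X_1$ satisfies $d(X_1,Y)=0$. If $X_1$ is not yet homotopic to $Y$, it becomes so after we insert a twist of class $\eta$ into $T_0$.
\end{proof}

\begin{cor}\label{c:main}
Let $M$ be closed, connected and oriented. Assume that
\begin{itemize}
\item[(a)] $M$ is simply connected, of dimension $4k+2\ge6$, or
\item[(b)] $M$ is simply connected, of dimension $4k\ge8$, with signature zero, or
\item[(c)] $M$ has dimension $6$ and $\pi=\pi_1(M)$ satisfies $H_2(\pi;\Z)=H_6(\pi;\Z)=0$.
\end{itemize}
If $\chi(M)=0$, then $M$ is foliated by geodesics of some metric. Moreover, every homotopy class of nowhere vanishing vector fields contains, for a suitable metric, a steady Euler flow with unit speed and constant pressure.
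\end{cor}

\begin{proof}
We only have to see that $M$ is an open book. In case (c), recall that the oriented bordism groups $\Omega_1,\Omega_2,\Omega_3$ and $\Omega_6$ vanish. The Atiyah--Hirzebruch spectral sequence then shows that $\Omega_6(K(\pi,1))$ is generated by products of a circle with a $5$-manifold, so Theorem~\ref{t:quinn} applies. This includes the simply connected $6$-manifolds. Simply connected manifolds of dimension greater than $6$ with vanishing signature are open books by Winkelnkemper's theorem \cite{winkelnkemper}.
\end{proof}

\end{document}
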